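\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}

\title{Classifying Exceptional APN Polynomials\\ of Almost Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aubry, McGuire and Rodier conjectured that a polynomial which is APN over infinitely many finite fields of characteristic $2$ is equivalent to a Gold or Kasami-Welch monomial. For monomials this is a theorem of Hernando and McGuire. We prove the conjecture for polynomials of every degree that is not of the form $2^a+2^b$ with $a>b\geq 4$. This includes all odd degrees, all degrees not divisible by $16$, and all degrees $2^s(4^i-2^i+1)$ with $i\geq 2$.

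\medskip\noindent
\textbf{Keywords:} APN function, absolutely irreducible polynomial, Newton polygon.
\end{abstract}

\section{Introduction}

The \emph{Gold numbers} $2^i+1$ and the \emph{Kasami-Welch numbers} $4^i-2^i+1$ give power functions that are APN over infinitely many fields. Hernando and McGuire \cite{HM} proved that no other odd exponent does. We study the same question for arbitrary polynomials.

\subsection{Cryptography and Coding Theory}

Let $\F$ be a finite field of characteristic $2$, and put $D_af(x)=f(x+a)+f(x)$. A polynomial $f\in\F[x]$ is \emph{APN} on $\F$ if $D_af$ is two-to-one on $\F$ for every $a\neq0$. Such functions resist differential attacks as well as possible. In coding terms, the binary code whose parity check matrix has columns $(1,x,f(x))$ has no word of weight $4$. We call $f$ \textbf{exceptional} if it is APN on infinitely many extensions of $\F$.

\medskip\noindent
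\textbf{Conjecture} (Aubry-McGuire-Rodier \cite{AMR}). \emph{Every exceptional polynomial is CCZ-equivalent to a Gold or Kasami-Welch monomial.}

\medskip
A polynomial is \emph{additive} if all its exponents are powers of $2$, and \emph{affine} if it is additive up to a constant. Affine terms do not affect the APN property, so we may assume that the degree is not a power of $2$.

\begin{theorem}\label{main}
Let $\delta=2^st$ with $t\geq3$ odd, and suppose that $\delta$ is not of the form $2^a+2^b$ with $a>b\geq4$. Let $f\in\F[x]$ have degree $\delta$ and be APN on $\F$. If $|\F|$ is sufficiently large in terms of $\delta$, then $t$ is a Gold or Kasami-Welch number and
\[
f(x)=L_1\bigl((L_2(x)+c)^t\bigr)+L_3(x),
\]
where $c\in\F$, the polynomials $L_1,L_2\in\F[x]$ are additive and permute $\F$, and $L_3\in\F[x]$ is affine.
\end{theorem}

This is an extended affine equivalence, which is a special kind of CCZ-equivalence. So the conjecture holds in all these degrees. We do not settle the excluded degrees, the smallest of which is $48$.

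\subsection{Summary of Paper}

Section 2 gives the geometric setting and the earlier results. In Section 3 we show that exceptionality passes to reductions on non-archimedean discs. With \cite{HM}, this forces $t$ to be a Gold or Kasami-Welch number for every $s$. Section 4 treats Gold degrees. In Section 5 we control the factors of the APN surface at infinity, where the surface is not reduced if $s>0$. Section 6 settles the Kasami-Welch case for all $s$, and Section 7 settles the Gold case for $s\leq3$. Section 8 says what is left.

\section{Background}

\subsection{The Surface}

We work on the hyperplane $x_1+x_2+x_3+x_4=0$ and put
\[
\Phi_f=f(x_1)+f(x_2)+f(x_3)+f(x_4),\qquad \Phi_e=\Phi_{x^e}.
\]
A \emph{factor} means an irreducible factor over $\Fb$, up to a scalar. The three forms $x_1+x_k$ are the \emph{trivial} factors of $\Phi_f$. The group $S_4$ and the Frobenius map of $\F$ both permute the factors. For $f$ not affine, consider the condition
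\begin{center}
(E)\qquad no nontrivial factor of $\Phi_f$ is defined over $\F$.
\end{center}
The polynomial $f$ is APN on $\F$ exactly when $\Phi_f$ has no zero over $\F$ with distinct coordinates. By the Lang-Weil bound \cite{LW}, an APN polynomial satisfies (E) once $|\F|$ is large in terms of the degree. From here on we work with (E).

Let $N$ be the degree over $\F$ of a field of definition for all the factors. An extension of $\F$ is \emph{admissible} if its degree is prime to $N$. Condition (E) persists over admissible extensions. The main result of \cite{HM} reads as follows.

\begin{theorem}[Hernando-McGuire]\label{HM}
If $t\geq3$ is odd and is neither a Gold nor a Kasami-Welch number, then $\Phi_t$ has a nontrivial factor defined over $\F_2$.
\end{theorem}

\subsection{The Curves at Infinity}

\textbf{Notation:} $q=2^i$. The \emph{Gold case} is $t=q+1$, and the \emph{Kasami-Welch case} is $t=q^2-q+1$ with $q\geq4$. We write $v$ for the $2$-adic valuation.

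The factorizations in the next lemma are due to Janwa and Wilson \cite{JW}. We include a proof because we need the parametrization.

\begin{lemma}\label{curves}
In both cases $\Phi_t$ is the product of the trivial factors and of distinct factors $Z_\alpha$, for $\alpha\in\F_q\setminus\F_2$. Exchanging $x_3$ and $x_4$ sends $Z_\alpha$ to $Z_{\alpha+1}$. In the Gold case $Z_\alpha=x_1+x_3+\alpha(x_1+x_2)$. In the Kasami-Welch case the curve $Z_\alpha$ is parametrized by
\begin{equation}\label{param}
\bigl(y^{q+1},\ z^{q+1},\ (\alpha y+(\alpha+1)z)^{q+1},\ ((\alpha+1)y+\alpha z)^{q+1}\bigr),
\end{equation}
and it has multiplicity at most $2$ at each point with $x_1\neq0$.
\end{lemma}

\begin{proof}
In the Gold case $\Phi_t=a^qu+au^q$ with $a=x_1+x_2$ and $u=x_1+x_3$.

In the other case, the $(q+1)$-th powers of the four linear forms in (\ref{param}) sum to zero, and so do their $(q^3+1)$-th powers. As $q^3+1=(q+1)t$, the curve lies on $\Phi_t=0$. For $y=1$, giving the point amounts to giving $z^{q+1}$ and $z+z^q$. So the map is an immersion there, and the only other possible preimage of the image of $z$ is $z^q$. The map is therefore birational onto a curve of degree $q+1$, with multiplicities at most $2$. The curves are distinguished by their points with $x_1=0$, and $(q-2)(q+1)=t-3$.
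\end{proof}

\subsection{Earlier Work}

The table lists the principal earlier results and the new ones.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Polynomials & Conjecture & Reference\\
\hline\hline
Monomials & proved & \cite{JMW,Jed,HM}\\ \hline
Odd degree, not Gold or Kasami-Welch & proved & \cite{AMR}\\ \hline
Degree $2t$, with a term of odd degree & proved & \cite{AMR}\\ \hline
Gold degree & proved & \cite{AJDGold}\\ \hline
Kasami-Welch degree & partial results & \cite{Rod1,DJ,AJDKas}\\ \hline
Degree $4t$ with $t\equiv3\pmod 4$; degree $20$ & proved & \cite{Rod2,Cau1}\\ \hline
Other degrees divisible by $4$ & partial results & \cite{Cau2,AHI,AJDEven}\\ \hline\hline
Degree $2^st$, $t$ not a Gold number, any $s$ & proved & This paper\\ \hline
Degree $2^st$, $t$ a Gold number, $s\leq3$ & proved & This paper\\ \hline
\end{tabular}
\end{center}

Sections 4 and 6 compare the two highest homogeneous parts of a factorization. This ``degree gap'' method goes back to \cite{AMR} and was developed by Agrinsoni, Delgado and Janwa (see \cite{AJDCrit}). The singular points used in Section 6 are those classified in \cite{JMW,HM}. The proof of Lemma \ref{jordan} adapts Jordan's classical argument on permutation groups.

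\section{Reduction on Discs}

Let $\K$ be the field of Hahn series over $\F$ in $T^{-1}$, with rational exponents and $|T|>1$. Its residue field is $\F$, its value group is $|T|^{\mathbb Q}$, and $\F$ is algebraically closed in it. It is spherically complete, meaning that nested discs have a common point \cite{Poo}. Let $\mathcal O$ be the valuation ring and $\m$ its maximal ideal.

The \emph{norm} of a polynomial is the largest absolute value of a coefficient. Its \emph{reduction} is obtained by scaling to norm $1$ and reducing modulo $\m$. A map is \emph{almost injective} if it is injective outside a finite set.

\begin{lemma}\label{disc}
Let $g\in\K[u]$ have norm $1$ and nonconstant reduction $\bar g$.
\begin{enumerate}
\item[(a)] If $g$ is almost injective on $\m$, then $g(\m)=g(0)+\m$.
\item[(b)] If $g$ is almost injective on $\mathcal O$, then $\bar g$ permutes $\F$.
\end{enumerate}
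\end{lemma}

\begin{proof}
We use induction on $n$, where $n$ is the order of $\bar g-\bar g(0)$ at $0$ in (a), and the degree of $\bar g$ in (b).

For (b), suppose $\bar g(c_1)=\bar g(c_2)$ with $c_1\neq c_2$ in $\F$. The orders at $c_1$ and $c_2$ are less than $n$. By (a), the discs $c_1+\m$ and $c_2+\m$ have the same infinite image, a contradiction.

For (a), let $b\in g(0)+\m$. Then $g-b$ has $n$ roots in the open unit disc of $\overline\K$. By spherical completeness some $c\in\m$ has minimal distance to this set of roots. Suppose the distance is not zero, and write it as $|r|$ with $r\in\m$. The reduction of $g(c+ru)-b$ has degree between $1$ and $n$. By minimality it has no zero in $\F$, which contradicts (b).
\end{proof}

\begin{lemma}\label{finite}
Let $f$ satisfy \emph{(E)} and let $a\in\K\setminus\F$. Then $D_af(x)=D_af(y)$ has only finitely many solutions in $\K^2$ with $y\notin\{x,x+a\}$.
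\end{lemma}

\begin{proof}
The point $(x,x+a,y,y+a)$ lies on a nontrivial factor. Since $\K$ and $\Fb$ are linearly disjoint over $\F$, it also lies on the Frobenius conjugate, which is a different factor. These intersections have dimension at most $1$ and are defined over $\Fb$. On them $x_1+x_2$ takes the transcendental value $a$ only finitely often.
\end{proof}

\begin{prop}\label{hered}
Let $f$ satisfy \emph{(E)}, and let $c,r\in\K$ with $r\neq0$. Delete the affine terms of $f(c+ru)$ and call the result $h(u)$. Then the reduction $\bar h$ satisfies \emph{(E)}.
\end{prop}

\begin{proof}
Scale $h$ to norm $1$, and suppose $\bar h$ does not satisfy (E). Only finitely many $\bar a$ make $D_{\bar a}\bar h$ constant. So after a large extension of $\F$ that is admissible for $f$, the Lang-Weil bound gives $\bar a\neq0$ and $u_1,u_2\in\F$ such that $D_{\bar a}\bar h$ is nonconstant, takes the same value at $u_1$ and $u_2$, and $u_2\notin\{u_1,u_1+\bar a\}$.

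Lift $\bar a$ to $a\in\mathcal O$ with $ra\notin\F$. By Lemma \ref{finite}, $D_ah$ is almost injective on $u_1+\m$ and on $u_2+\m$. By Lemma \ref{disc}(a) these discs have the same image. This contradicts Lemma \ref{finite}.
\end{proof}

\begin{corollary}\label{degree}
If $f$ satisfies \emph{(E)} and has degree $2^st$ with $t\geq3$ odd, then $t$ is a Gold or Kasami-Welch number.
\end{corollary}

\begin{proof}
Taking $c=0$ and $r=T$ gives $\Phi_{\bar h}=\Phi_t^{2^s}$ up to a scalar. Apply Theorem \ref{HM}.
\end{proof}

\section{A Warm-Up Case: Gold Degree}

The following theorem is due to Agrinsoni, Janwa and Delgado \cite{AJDGold}. We need it under hypothesis (E), and Proposition \ref{hered} gives a short proof. We write $f^{(m)}$ for the $m$-th Hasse derivative. By Lucas' theorem, if the binary digits of $m'$ are among those of $m$, then
\begin{equation}\label{lucas}
\deg f^{(m)}+m\leq\deg f^{(m')}+m'.
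\end{equation}

\begin{theorem}\label{gold}
If $f$ is monic of degree $q+1$ and satisfies \emph{(E)}, then $f+x^{q+1}$ is affine.
\end{theorem}

\begin{proof}
Suppose not, and delete the affine terms. We first reduce to the case where all exponents have binary weight $2$. If some exponent has larger weight, then some $f^{(m)}$ with $m$ of weight $2$ is nonconstant. Among the non-affine terms of $f(T+ru)$, the term $u^{q+1}$ is then strictly the largest for $|r|=|T|$, but is not the largest for $|r|=1$. For some $|r|<|T|$ it ties with another term for the largest. By (\ref{lucas}), the resulting reduction has only exponents of weight $2$. Proposition \ref{hered} lets us replace $f$ by it.

Write $f=x^{q+1}+\gamma x^e+\cdots$ with $\gamma\neq0$ and $e=2^j+2^m$, where $j<m<i$. Put $\lambda=q-e$. Now $\Phi_f$ is a polynomial in $a=x_1+x_2$ and $u=x_1+x_3$. Its roots at $a=\infty$ are
\[
u_\alpha=\alpha a+\gamma c_\alpha a^{-\lambda}+\cdots,\qquad c_\alpha=\alpha^{2^j}+\alpha^{2^m}\qquad(\alpha\in\F_q).
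\]
The nontrivial factors partition $\F_q\setminus\F_2$ into sets $S$, none of them fixed by Frobenius. The part of degree $|S|-1-\lambda$ of $\prod_{\alpha\in S}(u+u_\alpha)$ must be a polynomial. This says that $\sum_{\alpha\in S}c_\alpha/(z+\alpha)=O(z^{-1-\lambda})$. With $p_n=\sum_{\alpha\in S}\alpha^n$, we get
\begin{equation}\label{moments}
p_{n+2^j}=p_{n+2^m}\qquad(0\leq n<\lambda).
\end{equation}
Call $S$ \emph{large} if $c_\alpha\neq0$ for some $\alpha\in S$. Then $|S|>\lambda$ by Vandermonde's determinant. Large sets exist and Frobenius permutes them, so there are at least two. Hence $\lambda<q/2$ and $m=i-1$.

Suppose $j=i-2$, so that $\lambda=q/4$. Write $n$ as a string of $i$ binary digits. By (\ref{moments}), exchanging the top two digits does not change $p_n$. A cyclic shift squares $p_n$. So any two adjacent digits may be exchanged, and $p_n$ depends only on the weight of $n$. Then $p_n^2=p_n$ for all $n$, and $S$ is fixed by Frobenius, a contradiction.

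Suppose $j\leq i-3$. Then $\lambda\geq3q/8$, so there are exactly two large sets and they are conjugate. Put $h=2^{j+1}-1$. Squaring (\ref{moments}) for $n=2^j-1$ gives $p_h^2=p_h$, so the two large sets have the same $p_h$. The remaining elements of $\F_q\setminus\F_2$ are even in number, and satisfy $\alpha^h=1$ because $c_\alpha=0$. Thus $\sum_{\alpha\in\F_q\setminus\F_2}\alpha^h=0$. But this sum is $1$, since $0<h<q-1$.
\end{proof}

\section{The Factors at Infinity}

\subsection{Reduced Polynomials and Their Polygons}

A polynomial without affine terms can be written as $f=\sum_eM_e(x^e)$, with $e\geq3$ odd and $M_e$ additive. Additive polynomials over $\F$ form a Euclidean ring under composition, on both sides. So the $M_e$ have a greatest common left factor $L=\sum_e M_e\circ N_e$, and $f=L\circ f_1$. As $\Phi_{f_1}$ divides $\Phi_f$, condition (E) passes to $f_1$. We call $f$ \emph{reduced} if it has no affine terms and $L$ has degree $1$. The polynomial $f_1$ is reduced.

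For $\beta\in\Fb$ write uniquely
\[
\beta f=f_\beta+r_\beta^2+r_\beta,
\]
where $f_\beta$ has only odd exponents and $r_\beta(0)=0$. Both $f_\beta$ and $r_\beta$ are additive in $\beta$. Explicitly, $f_\beta=\sum_e M_e^*(\beta)x^e$, where the adjoint of $M=\sum c_jx^{2^j}$ is $M^*(\beta)=\sum(\beta c_j)^{1/2^j}$.

If $f$ is reduced, we may assume $\sum M_e\circ N_e=x$. So $f'$ is nonconstant, and $f_\beta\neq0$ for $\beta\neq0$. Also $\Phi_f$ is squarefree, because the common zeros of its partial derivatives $f'(x_k)+f'(x_4)$ have dimension at most $1$.

\medskip
\emph{For the rest of this section $f$ is reduced, satisfies \emph{(E)}, and has degree $\delta=2^st$.}
\medskip

For $0\leq j\leq s$ with $f^{(2^j)}\neq0$, let $\gamma_jx^{e_j}$ be the leading term of $f^{(2^j)}$, and put $n_j=e_j/2^j$. Both $j=0$ and $j=s$ occur, and $e_s=2^s(t-1)$. The \emph{polygon} of $f$ is the upper convex hull of the points $(2^j,e_j)$. Its slopes exceed $-1$, since $e_j+2^j<\delta$ for $j<s$. For rational $A>-1$ put
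\[
C=\max_j\,(e_j-2^jA),\qquad J=\{j: e_j-2^jA=C\}.
\]
By (\ref{lucas}), in any valued field containing $\F$, if $|T|>1$, $|x|\leq|T|$ and $|u|\leq1$, then
\begin{equation}\label{expand}
T^{-C}\bigl(f(x+T^{-A}u)+f(x)\bigr)\equiv\sum_{j\in J}\gamma_j\,(x/T)^{e_j}u^{2^j}
\end{equation}
modulo the maximal ideal.

Let $d$ be the largest odd part of an exponent of $f$. Then $\max_j n_j=d-1$, and it is attained exactly when $2^jd$ is an exponent of $f$. So $C$ is positive, zero or negative according as $A<d-1$, $A=d-1$ or $A>d-1$.

\subsection{Preliminary Lemmata}

\begin{lemma}\label{jordan}
Let $\Lambda\in\F[x]$ have nonzero derivative and vanish to order $n\geq1$ at $0$. Suppose that its other roots have multiplicities prime to $n$, and that every factor of $\Lambda(x)+\Lambda(y)$ defined over $\F$ is a linear form. Then $\Lambda\in\F[x^n]$.
\end{lemma}

\begin{proof}
Let $H$ be the Galois group of $\Lambda(x)=b$ over $\Fb(b)$. Its orbits on ordered pairs of roots, which we call \emph{colours}, correspond to the factors of $\Lambda(x)+\Lambda(y)$. Fix a place over $b=0$, with inertia group $I$, and let $\Delta$ be the set of $n$ roots vanishing there. Then $\Delta$ is an $I$-orbit, and the other $I$-orbits have sizes prime to $n$. Hence, for a root $y\notin\Delta$, all pairs in $\Delta\times\{y\}$ have the same colour. So do all pairs in $\{y\}\times\Delta$.

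If $\Delta$ is a block for $H$, then $\Lambda=\Lambda_1\circ\Lambda_2$ with $\Lambda_2$ a polynomial of degree $n$, totally ramified at $0$. The lemma follows.

Otherwise some $H$-translate $\Delta'\neq\Delta$ meets $\Delta$. Fix $y\in\Delta'\setminus\Delta$. For $x\in\Delta\setminus\Delta'$ and $z\in\Delta\cap\Delta'$, the pair $(x,z)$ has the same colour $Y$ as $(x,y)$. This colour does not depend on $x$ or $z$. The directed graph of $Y$ on $\Delta$ is regular, so some edge of it runs back from $\Delta\cap\Delta'$ to $\Delta\setminus\Delta'$. Hence $Y$ is symmetric, and it contains all pairs separated by a certain partition of $\Delta$ into two nonempty parts.

Any two such partitions separate a common pair, so only one colour has this property. Frobenius has a lift preserving $\Delta$, so $Y$ is defined over $\F$. But $Y$ passes through a point $(0,y_0)$ with $y_0\neq0$, so it is not a linear form. This is a contradiction.
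\end{proof}

\begin{lemma}\label{polygon}
Let $J$ correspond to an edge of the polygon, of slope $A$.
\begin{enumerate}
\item[(a)] For $x,y$ in an admissible field, $G(u)=\sum_{j\in J}\gamma_j(x^{e_j}+y^{e_j})u^{2^j}$ is either identically zero or has no nonzero root in that field. In particular $\max J-\min J\geq2$.
\item[(b)] We have $A\geq0$, and $e_j$ divides $e_s$ at every vertex of the polygon.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the admissible field as $\F$, assume $G\neq0$, and put $a=T(x+y)$. By Lemma \ref{finite}, $D_af(Tx+T^{-A}u)$ is almost injective on $\mathcal O$. By (\ref{expand}), after we remove its constant term its reduction is $G$. Apply Lemma \ref{disc}(b). For the last statement, $c_1u+c_2u^2$ has a nonzero root whenever $c_1c_2\neq0$.

(b) Suppose $A\neq0$. Write $\sum_{j\in J}\gamma_jx^{e_j}=\Lambda^{2^c}$ with $\Lambda'\neq0$. The left side is $x^C$ times a separable additive polynomial in $x^{2^{\min J}A}$. So the nonzero roots of $\Lambda$ all have the same multiplicity, a power of $2$. As $\Lambda$ is not a square, this multiplicity is prime to the order of $\Lambda$ at $0$.

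By (a) with $u=1$, the points of $\Lambda(x)=\Lambda(y)$ over admissible fields lie on finitely many lines through the origin. By the Lang-Weil bound, Lemma \ref{jordan} applies. Thus the smallest $e_j$ on the edge divides the others.

Since $e_j<\delta<2e_s$, the last edge cannot have negative slope. So no edge does, and each vertex value divides the next.
\end{proof}

By (b) and (\ref{lucas}), $D_af$ has degree $e_s$ in $x$. Its leading coefficient is
\begin{equation}\label{lead}
M(a)=\sum_{j:\,e_j=e_s}\gamma_ja^{2^j}.
\end{equation}

Call $Z_\alpha$ \emph{good} if we are in the Kasami-Welch case, or if we are in the Gold case, $d=t$, and $\alpha$ generates the field $\F_q$. Fix a good curve $Z$ and a generic point $(\bar x_1,\dots,\bar x_4)$ on the cone over it.

\begin{lemma}\label{values}
Let $A\neq d-1$. Let $c\in\Fb$, with $c=0$ unless $A$ is an even integer and $2\leq A<d-1$. Let $\beta$ be algebraic over the field of the $\bar x_k$, with $(c,\beta)\neq(0,0)$. Put
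\[
\Lambda_\beta(x)=cx^A+\sum_{j\in J}(\beta\gamma_j)^{1/2^j}x^{n_j}.
\]
Then the four values $\Lambda_\beta(\bar x_k)$ are not all equal.
\end{lemma}

\begin{proof}
This is clear if $\Lambda_\beta$ is a monomial, so assume it is not. We have $n_j=A+C/2^j$ with $C\neq0$. Choosing $\lambda$ with $\lambda^C=\beta$ gives $\Lambda_\beta(x)=\lambda^{-A}\Lambda(\lambda x)$, where $\Lambda=\Lambda_1$ has constant coefficients. Suppose that $\Lambda$ takes equal values at the points $X_k=\lambda\bar x_k$.

\emph{Kasami-Welch case.} Exponents and multiplicities here lie in $\mathbb Z[1/2]$; one may raise $\Lambda$ to a power of $2$ to make them integers. Put $C'=C/2^{\max J}$. Then $\Lambda/x^A$ is a separable affine polynomial in $x^{C'}$. So all nonzero roots of $\Lambda$ have multiplicity $\mu=2^{v(C')}$.

Let $n$ be the order of $\Lambda$ at $0$. If $c=0$, let $n'$ be the largest exponent of $\Lambda$. If $c\neq0$, then $n=A$, and we let $n'=n_{\max J}$. In both cases $n'>n$ and $\mu=2^{v(n'-n)}$. Moreover $n'$ comes from a vertex, so its odd part divides $q-1$. If $\mu>n$, then $v(n')=v(n)$, whence $\mu<n'\leq(q-1)n$. So in any case $\mu<(q+1)n$.

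Use (\ref{param}) with $z=1$, absorbing the scaling into $\lambda$. Take a place over $y=0$, normalized so that $y$ has order $1$. If $\lambda$ had a zero or a pole there, we would have $|\Lambda(X_1)|<|\Lambda(X_2)|$. So $\lambda$ is a unit, and $\Lambda(X_1)$ has order $(q+1)n$. Therefore $X_2$ and $X_3$ agree with nonzero roots of $\Lambda$ to order $(q+1)n/\mu>1$. But $X_3/X_2=(\alpha+1)^2+\alpha(\alpha+1)y+\cdots$, a contradiction.

\emph{Gold case.} We claim that $\Lambda=\gamma x^{n'}+\gamma'x^m+\cdots$, where $n'$ is a power of $2$ and all the lower exponents are odd multiples of one number $2^w$, with $2\leq2^w<n'\leq q$.

If $A<d-1=q$, then $J=\{s\}$ and $\Lambda=\gamma x^q+cx^A$. If $A>d-1$, then $c=0$. The extreme exponents $n<n'\leq q$ are then powers of $2$, by Lemma \ref{polygon}(b). For $j=\min J$ we have $e_j>e_{j'}$ for all $j'<j$. So $2^j$ is the lowest binary digit of $e_j+2^j$, and $n$ is even. Finally, the differences $n'-n_j$ are odd multiples of one number, so the claim holds with $2^w=n$.

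Put $X=X_1$ and $V=X_1+X_2$, so that $\Lambda(X+V)=\Lambda(X+\alpha V)=\Lambda(X)$. Take a place where $X$ or $V$ has a pole. The leading term of $\Lambda$ forces $|V|<|X|$. Then $\gamma V^{n'-2^w}$ and $\gamma(\alpha V)^{n'-2^w}$ both have the same leading term as $\gamma'X^{m-2^w}$. So $\alpha^{n'-2^w}=1$, and $\alpha$ lies in a field with at most $q/2$ elements. This is a contradiction.
\end{proof}

Over an algebraically closed field, every additive polynomial $E$ in several variables differs from a unique linear form $[E]$ by some $Q^2+Q$ with $Q$ additive.

\begin{lemma}\label{additive}
Suppose that $[\beta E]\neq0$ for all $\beta\neq0$. Then $E$ is a power of an irreducible polynomial $E_0$. If a linear form $\ell$ is not of the form $[\beta E]$, then $z^2+z+\ell$ is irreducible over the function field of $E_0=0$.
\end{lemma}

\begin{proof}
By the Euclidean algorithm there are additive coordinates $w_1,w_2,\dots$ in which $E=N(w_1)$. The hypothesis says that $N^*$ has no nonzero root, so $N$ is a monomial and $E_0=w_1$. Modulo terms $Q^2+Q$ we have $\ell=\sum c_kw_k$. Since $N^*$ is surjective, $c_k\neq0$ for some $k>1$. The claim follows.
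\end{proof}

\subsection{A Good Curve Lies on Only One Factor}

\begin{prop}\label{one}
A good curve $Z$ divides the leading form of exactly one factor of $\Phi_f$.
\end{prop}

\begin{proof}
Give $K=\Fb(x_1,x_2)$ the absolute value defined by total degree, and extend it to $\overline K$. Let $\Gamma$ be the group of $K$-automorphisms of $\overline K$ that preserve it. Put $T=x_1$, and let $\bar x_k$ be the residue of $x_k/T$.

A \emph{$Z$-point} is a zero $x$ of $\Phi_f$ with $x_3\in\overline K$ whose residue lies on $Z$. The distance between two $Z$-points is $|x_3-y_3|$. Points conjugate under $\Gamma$ lie on the same factor. So it suffices to show that any two $Z$-points at distance less than $|T|$ are conjugate.

We have $\bar x_3^{e_j}\neq\bar x_4^{e_j}$ for all $j$. So by (\ref{expand}), the $Z$-points within distance $|T|^{-A}$ of a given one occupy exactly $2^{\max J-\min J}$ open discs of that radius. Put $\rho=|T|^{1-d}$ and
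\[
B=\{\beta\in\Fb:\deg f_\beta<d\}.
\]
The coefficient of $x^d$ in $f_\beta$ is $\sum_{j\in J}(\beta\gamma_j)^{1/2^j}$, with $J$ taken at $A=d-1$. Hence the number of open discs at radius $\rho$ is $|B|$.

For nonzero $\beta\in B$ put $A_\beta=\deg f_\beta-1$, an even integer with $2\leq A_\beta<d-1$. The polynomial $R_\beta=\sum_kr_\beta(x_k)$ satisfies
\begin{equation}\label{AS}
R_\beta^2+R_\beta=\beta\Phi_f+\Phi_{f_\beta}.
\end{equation}
So if $x,y$ are $Z$-points at distance less than $|T|^{-A_\beta}$, the residue $\chi_\beta(x,y)$ of $R_\beta(x)+R_\beta(y)$ lies in $\F_2$. We claim the following.
\begin{enumerate}
\item[(i)] Suppose $x,y$ are at distance $|T|^{-A}$, with $A>-1$ and $A\neq d-1$. Then there is $\sigma\in\Gamma$ such that $\sigma x$ is closer to $y$ than $x$ is, and $\chi_\beta(x,\sigma x)=0$ whenever $A_\beta<A$.
\item[(ii)] For each $x$ and each nonzero $\beta\in B$, there is $\sigma\in\Gamma$ such that $\sigma x$ is at distance less than $|T|^{-A_\beta}$ from $x$ and $\chi_\beta(x,\sigma x)=1$.
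\end{enumerate}

\emph{Proof of the claims.} In (ii) put $A=A_\beta$. Adjoin indeterminates $\ep_1,\ep_2$ to $\overline K$, with the Gauss norm, and put $x_k'=x_k+T^{-A}\ep_k$ for $k=1,2$. The valued field $\Fb(x_1',x_2')$ is isomorphic to $K$, so we may prove the claims for it instead.

By (\ref{expand}), each of its $Z$-points has the form $x'=x+T^{-A}\ep$, where $x$ is a $Z$-point for $K$, $|\ep_k|\leq1$ and $\sum\ep_k=0$. The residue $\bar\ep$ is a zero of
\[
E(\ep)=\sum_{j\in J}\gamma_j\sum_{k=1}^4\bar x_k^{e_j}\ep_k^{2^j}.
\]
On the hyperplane $\sum\ep_k=0$, a form $\sum c_k\ep_k$ vanishes only if the $c_k$ are equal. So Lemma \ref{values} with $c=0$ shows that Lemma \ref{additive} applies to $E$. Thus the possible values of $\bar\ep_3$ are conjugate over the residue field of $\overline K(\ep_1,\ep_2)$. Every automorphism of the residue extension lifts to an automorphism over $\overline K(\ep_1,\ep_2)$ preserving the absolute value. This gives $\sigma$ in (i).

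Consider $z=R_\beta(x')+R_\beta(x)$, and note that these automorphisms fix $x$. If $A_\beta<A$, then (\ref{AS}) shows that $\bar z\in\F_2$. So $\sigma$ fixes $\bar z$, which completes (i). If $A_\beta=A$, then $\bar z^2+\bar z=c\sum\bar x_k^A\bar\ep_k$, where $c$ is the leading coefficient of $f_\beta$. By Lemmata \ref{values} and \ref{additive}, some $\sigma$ fixes $\bar\ep$ and sends $\bar z$ to $\bar z+1$. This proves (ii).

\emph{The radius $\rho$.} Fix $x$, and let $\Gamma_0$ be the stabilizer of the closed disc of radius $\rho$ about $x$. Start with $\sigma$ from (ii), and use (i) repeatedly to move $\sigma x$ back into that disc. This does not change $\chi_\beta(x,\sigma x)$. So the homomorphism
\[
\Gamma_0\longrightarrow\mathrm{Hom}(B,\F_2),\qquad\sigma\longmapsto\bigl(\beta\mapsto\chi_\beta(x,\sigma x)\bigr)
\]
has an image annihilated by no $\beta\neq0$. It is therefore surjective.

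On the other hand, $\chi_\beta(y,y')=0$ if $y,y'$ are at distance less than $\rho$. To see this, put $z(u)=R_\beta(y+u(y'-y))+R_\beta(y)$. By (\ref{expand}) and (\ref{AS}), the polynomial $z^2+z$ has norm less than $1$. Since $z(0)=0$, so does $z$.

Hence the orbit $\Gamma_0x$ meets all $|B|$ open discs of radius $\rho$. Together with (i), this shows that $x$ can be moved strictly closer to any other $Z$-point at distance less than $|T|$. There are only finitely many distances, so the two points are conjugate.
\end{proof}

\begin{lemma}\label{four}
Suppose $q=4$ and the two curves $Z_\alpha$ are good. Then, up to scalars, each $Z_\alpha^{2^s}$ is the whole leading form of a factor of $\Phi_f$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2$ be the factors given by Proposition \ref{one}. They are distinct by (E). Odd permutations in $S_4$ exchange them, and even permutations fix them. So all three trivial forms occur in the leading forms of $Y_1$ and $Y_2$ with one multiplicity $m$, and $2m<2^s$. Suppose $m>0$.

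Put $a=x_1+x_2$, and let $\Omega\subset\overline K$ be the set of roots of $D_af(y)=D_af(x_1)$. By (\ref{lead}) there are $e_s$ roots. They fall into $t-1$ classes of size $2^s$ according to the residue of $y/T$. Call $y'$ a neighbour of $y$ if $(y,y+a,y',y'+a)$ lies on $Y_1$. These pairs form one orbit of the Galois group over $\Fb(a,D_af(x_1))$. So the number of common neighbours is the same for all of them.

The neighbours of $y$ are some full classes, determined by the class of $y$, together with $m$ roots in the class of $y$ and $m$ roots in the class of $y+a$. Thus $y$ and a neighbour in its own class have at least $2^s$ common neighbours. Replacing $y$ by $y+a$ exchanges the two curves, and so replaces the full classes by different ones. Thus $y$ and a neighbour in the class of $y+a$ have at most $2m<2^s$ common neighbours, a contradiction.
\end{proof}

\section{Main Result: The Kasami-Welch Case}

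We need a local form of the degree gap argument.

\begin{lemma}\label{gap}
Let $R$ be a unique factorization domain of characteristic $2$, and let $H_1,H_2\in R$ be nonzero and coprime. Let $G_k,G_k'\in R[[w]]$ have constant term $H_k$, for $k=1,2$. If $G_1G_2+G_1'G_2'\equiv w^n\Psi\pmod{w^{n+1}}$ with $n\geq1$ and $\Psi\in R$, then $\Psi\in(H_1,H_2)$.
\end{lemma}

\begin{proof}
Suppose $G_k+G_k'\equiv w^mA_k\pmod{w^{m+1}}$ with $m\geq1$. If $m=n$, then $\Psi=A_1H_2+A_2H_1$. If $m<n$, then $A_1H_2=A_2H_1$, so $A_k=bH_k$ for some $b\in R$. Multiplying $G_1'$ by $1+bw^m$ and $G_2'$ by its inverse increases $m$.
\end{proof}

\begin{theorem}\label{kasami}
Let $f$ be monic and reduced, of degree $2^st$ with $t=q^2-q+1$ and $q\geq4$. If $f$ satisfies \emph{(E)}, then $f+L^t$ is affine for some affine $L\in\F[x]$ of degree $2^s$.
\end{theorem}

\begin{proof}
If $L$ is monic and affine of degree $2^s$, then $L^t=x^{e_s}L+O(x^{e_s-1})$. So we can choose $L$ such that $f+L^t$ has no terms of degree $e_s$ or $e_s+2^j$, for $0\leq j\leq s$. Suppose $f+L^t$ is not affine, and let $e<\delta$ be its largest non-affine exponent.

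\emph{Special points.} For $q\geq8$, call a point $P=(1,x_2,x_3,x_4)$ \emph{special} if its coordinates are distinct elements of $\F_q^*$. For $q=4$ the special point is $(1,1,\omega,\omega)$, with $\omega\in\F_4\setminus\F_2$. Replace $x_k$ by $x_k+u_k$, where $u_2+u_3+u_4=0$. For odd $e'\geq3$ with $v(e'-1)=b$, the expansion of $\Phi_{e'}$ at $P$ begins
\begin{equation}\label{cone}
\Phi_{e'}(P)+\sum_{k=2}^4x_k^{e'-1}u_k+\sum_{k=2}^4x_k^{e'-2^b}u_k^{2^b}+\sum_{k=2}^4x_k^{e'-2^b-1}u_k^{2^b+1}.
\end{equation}
If $q-1$ divides $e'-1$ and $i$ divides $b$, only the last sum survives, and it equals $\sum x_k^{-1}u_k^{2^b+1}$. This form is squarefree. Indeed, a common zero of its partial derivatives has $u_k^{2^b}=cx_k$ for some $c$, and summing gives $c=0$. In particular $\Phi_t$ has $q+1$ smooth branches at $P$, with distinct tangents.

\emph{Splitting the branches.} We claim that $\Phi_f=G_1G_2$, where the leading forms $H_1,H_2$ are coprime at $P$, and $H_k$ is locally the $2^s$-th power of a product of $m_k$ of these branches, with
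\[
2\leq m_1\leq q/2<m_2 .
\]
For $q=4$, take for $G_1$ a factor from Lemma \ref{four}. There are four nontrivial branches at $P$, so each of the two curves has exactly two.

For $q\geq8$, no trivial form vanishes at $P$. By Proposition \ref{one} and (E), the leading form of a factor contains at most $(q-2)/2$ of the curves $Z_\alpha$. By Lemma \ref{curves} it therefore accounts for at most $q-2$ branches. So the factors can be divided into two groups, each with at least two branches. This proves the claim.

The polynomial $\Phi_{L^t}=\Phi_t(L(x_1),\dots,L(x_4))$ factors according to Lemma \ref{curves}. So it also splits into two parts whose leading forms are $H_1$ and $H_2$, up to units at $P$. Homogenize with the variable $w$ and apply Lemma \ref{gap} in the local ring of the plane at infinity at $P$. We obtain $\Phi_e\in(H_1,H_2)$. Consequently $\Phi_e(P)=0$, and
\begin{equation}\label{alt}
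\text{either}\quad m_P(\Phi_e)\geq2^s(q/2+1),\quad\text{or the tangent cone of $H_1$ divides that of $\Phi_e$.}
\end{equation}
Here $m_P$ is the multiplicity at $P$. The tangent cone of $H_1$ contains two distinct lines, each with multiplicity $2^s$.

\emph{The exponent $e$.} Write $e=2^me'$ with $e'$ odd, and put $b=v(e'-1)$. Choose $P$ so that $x_2/x_3$ generates $\F_q^*$.

Suppose first that $q-1$ does not divide $e'-1$. By (\ref{cone}), the tangent cone of $\Phi_e$ is the $2^m$-th power of a line. By (\ref{alt}), $e=2^sqn$ for an integer $n$. We have $n\neq q-1$ by the choice of $L$, and $n$ is not a power of $2$. So $3\leq n\leq q-2$ and $q\geq8$. Fix $\omega\in\F_q\setminus\F_2$. The polynomial
\[
1+\omega^n+z^n+(z+1+\omega)^n
\]
is nonconstant of degree at most $q-3$. It vanishes at $z=1$ and $z=\omega$, and at the $q-4$ values of $z$ that give special points. This is impossible.

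Suppose next that $q-1$ divides $e'-1$. Then $e=2^m+2^{m+b}(q-1)n$ with $n$ odd. If $2^{m+b}\geq2^sq$, then $e<\delta$ forces $e=e_s+2^m$ with $m<s$, which we excluded. So $2^{m+b}\leq2^sq/2$.

If $i\nmid b$, the tangent cone of $\Phi_e$ is the $2^{m+b}$-th power of a line, contrary to (\ref{alt}). If $i\mid b$, then $m<s$. The tangent cone is then the $2^m$-th power of a squarefree form, and has degree $2^{m+b}+2^m<2^s(q/2+1)$. This again contradicts (\ref{alt}).
\end{proof}

\section{The Gold Case}

In the next two subsections $f$ is reduced, satisfies (E), and has degree $\delta=2^st$ with $t=q+1$.

\subsection{The Case $d=t$}

\begin{prop}\label{inner}
If $d=t$, then $s=0$.
\end{prop}

\begin{proof}
If $q=2$, then $f=M_3(x^3)$, and $s=0$ because $f$ is reduced. So let $q\geq4$ and suppose $s>0$. By Lemma \ref{polygon}(a), $s\geq2$.

Choose general linear coordinates $\xi_1,\xi_2,y$, and use the absolute value on $\Fb(\xi_1,\xi_2)$ defined by total degree, with $T=\xi_1$. As a polynomial in $y$, $\Phi_f$ is separable of degree $\delta$ with constant leading coefficient. Its roots satisfy $|y|\leq|T|$, and at each root $|\partial_y\Phi_f|\leq|T|^{e_0}\leq|T|^{t-1}$.

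Let $Y$ be a factor of degree $n$, and suppose $n_0$ of its roots have their residues on good lines. By Proposition \ref{one}, such a root $y$ is at distance $|T|$ from all roots of the other factors. So the product of its distances to the other roots of $Y$ is at most $|T|^{t-1-(\delta-n)}$. For any other root of $Y$ this product is at most $|T|^{n-1}$. The discriminant of $Y$ is a nonzero polynomial, so its absolute value is at least $1$. Therefore
\begin{equation}\label{discr}
n(n-1)\geq n_0(\delta-t).
\end{equation}

If $q=4$, Lemma \ref{four} gives a factor with $n=n_0=2^s$, which violates (\ref{discr}).

If $q\geq8$, at least $2t/3$ elements generate the field $\F_q$. So the right sides of (\ref{discr}), summed over the nontrivial factors, give at least $(2\delta/3)(3\delta/4)=\delta^2/2$. By (E) each nontrivial factor has a distinct conjugate, so $n\leq\delta/2$. Thus the left sides sum to less than $\delta^2/2$, a contradiction.
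\end{proof}

\subsection{The Case $e_0=e_s$}

\begin{prop}\label{flat}
If $e_0=e_s$, then $f+cM(x)^t$ is affine for some $c\in\F$, where $M$ is given by \emph{(\ref{lead})}.
\end{prop}

\begin{proof}
The polynomial $M$ is separable of degree $2^s$. Let $\kappa\neq0$ be a root of it. We show that $D_\kappa f$ is constant. Suppose instead that it has degree $D'>0$, and put $D=e_s$.

Write $\Phi_f=D_af(x)+D_af(y)$. Its leading form in $x,y$ is $M(a)(x^D+y^D)$. Exactly one factor $Y$ has a leading form in $x,y$ that vanishes at $a=\kappa$, and $Y$ is nontrivial. Let $n$ be its degree in $x,y$. The other factors keep their degrees at $a=\kappa$, so $D-n\leq D'$.

In an algebraically closed valued field, take $a\neq\kappa$ with $|a-\kappa|<1$. As $D'<D$, the equation $D_af(y)=D_af(0)$ has a root with $|y|>1$. For this $y$, the polynomial $\Phi_f$ has $D'$ roots $x$ with $|x|\leq1$, counted with multiplicity. No factor other than $Y$ vanishes at these points, since its leading form dominates. So $n\geq D'$.

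Thus $2n\geq D$. But the degrees in $x,y$ of the nontrivial factors sum to $D-2$. So $Y$ has no distinct conjugate, contrary to (E).

It follows that $f$ is additive on $\ker M$. After adding the additive polynomial of degree less than $2^s$ that agrees with $f$ there, we get $f=f_1\circ M$ with $f_1\in\F[x]$ of degree $t$. Each $x_1+x_2+\kappa$ divides $\Phi_f$, so $M$ permutes every admissible field. Over these fields $\Phi_f$ and $\Phi_{f_1}$ have equally many zeros with distinct coordinates. By the Lang-Weil bound, $f_1$ satisfies (E). Now apply Theorem \ref{gold}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $\F$ is large, $f$ satisfies (E). By Corollary \ref{degree}, $t$ is a Gold or Kasami-Welch number. Delete the affine terms and write $f=L\circ f_1$ with $f_1$ reduced. To obtain the stated formula we may replace $f$ by a monic multiple of $f_1$; this keeps $t$ and does not increase $s$. The Kasami-Welch case is Theorem \ref{kasami}.

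In the Gold case $s\leq3$ by hypothesis. The case $s=0$ is Theorem \ref{gold}. Otherwise Lemma \ref{polygon} shows that $s\in\{2,3\}$, that the polygon is a single edge, and that $e_s=2^me_0$ for some $m\geq0$. If $m=0$, apply Proposition \ref{flat}. If $m\geq s$, then $n_j\leq q$ for all $j$. So $d=t$, contrary to Proposition \ref{inner}.

Suppose $0<m<s$. The prime $2^s-1$ does not divide $(2^j-1)(e_s-e_0)$ for $0<j<s$, so $J=\{0,s\}$. As $2^s-1$ is prime to $e_s-e_0$, the equation $\gamma_0x^{e_0}u=\gamma_sx^{e_s}u^{2^s}$ has a solution with $x,u\in\F^*$. This contradicts Lemma \ref{polygon}(a) with $y=0$.

So the original $f$ has the stated form, and it remains to see that $L_1$ and $L_2$ permute $\F$. Let $|\F|=2^n$ with $n>2$. A nonzero root $\kappa\in\F$ of $L_2$ would make $D_\kappa f$ constant. If $L_1$ had a nonzero root in $\F$, then the APN function $f+L_3$ would take its values in a hyperplane. It would be a perfect nonlinear map $\F_2^n\to\F_2^{n-1}$. By Nyberg's theorem \cite{Nyb}, a perfect nonlinear map $\F_2^n\to\F_2^k$ has $n\geq2k$, so this is impossible. $\square$

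\section{The Remaining Degrees}

The conjecture is not proved here for degrees $2^s(2^i+1)$ with $s\geq4$. Propositions \ref{inner} and \ref{flat} hold for all $s$, so they do restrict these degrees. If $f$ is a reduced polynomial that satisfies (E) and is not of the form in Theorem \ref{main}, then some exponent of $f$ has odd part greater than $2^i+1$. Also $\deg f'$ is a power of $2$ less than $2^{s+i}$, by Lemma \ref{polygon}. The obstacle is that Lemma \ref{values} can fail for the lines $Z_\alpha$ when $d>t$, and that there are no such lines when $t=3$.

\end{document}
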